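\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Nb}{\overline N}
\newcommand{\case}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\LARGE\bf Omitted differential equations\\[4pt] and normal families}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\smallskip

Grahl and Nevo proved that a lower bound $f^\#\ge\varepsilon$ for the
spherical derivative implies normality. We show that it is enough to omit
a single first order differential equation, and we determine all
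autonomous algebraic equations with this property. We also prove that the
conditions $f'\ne a$ and $(1/f)'\ne b$, where $ab\ne0$, imply normality.
For positive non-decreasing $\varphi$, the inequality
$|f^{(k)}|\ge\varphi(|f|)$ implies normality on every domain exactly when
$\varphi(t)/t\to\infty$.

\smallskip
{\it 2020 Mathematics Subject Classification: 30D45, 30D35}

\section{Introduction and statement of results}

Marty's theorem characterizes normal families of meromorphic functions by
local upper bounds for $f^\#=|f'|/(1+|f|^2)$. Grahl and Nevo \cite{GN}
found that a uniform lower bound $f^\#\ge\varepsilon>0$ also forces
normality. Quantitative forms of their theorem are due to Steinmetz
\cite{St} and to Fournier, Kraus and Roth \cite{FKR}. The hypothesis was
extended to
\begin{equation}\label{cnp}
|f^{(k)}|\ge\varepsilon\,(1+|f|^\alpha),\qquad \alpha>1,
\end{equation}
by Liu, Nevo and Pang \cite{LNP} for $k=1$ and by Chen, Nevo and Pang
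\cite{CNP} for all $k$. For $\alpha=1$ only quasi-normality follows
\cite{LNP,GN2}.

For $k=1$, each of these inequalities forbids an open set of pairs
$(f,f')$. We shall see that a single complex curve in this set suffices,
and we shall decide which curves will do.

Let $\M(D)$ be the set of meromorphic functions in a domain $D$, let $\D$
be the unit disk, and let $\chi$ be the chordal distance. We write $\T$
for the tangent bundle of the Riemann sphere, with the charts $(w,v)$ and
$(1/w,-v/w^2)$ and the norm $\|(w,v)\|=|v|/(1+|w|^2)$. Every $f\in\M(D)$
has a holomorphic jet $jf=(f,f'):D\to\T$, which at a pole is read as
$(1/f,(1/f)')$ in the second chart. Thus $\|jf\|=f^\#$. The holomorphic
vector fields on the sphere are given by $v=X(w)$, where $X$ is a
polynomial of degree at most $2$.

A {\it curve} $\Gamma\subseteq\T$ is a finite union of fibres of $\T$ and
of closures of algebraic curves in the $(w,v)$-plane. We call $\Gamma$
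{\it degenerate} if one of the following holds.
\begin{itemize}
\item[(I)] $\Gamma$ is the graph of one holomorphic vector field.
\item[(II)] There are a set $A$ of one or two points and a constant $C$
such that $\|(w,v)\|\le C\chi(w,A)$ for all $(w,v)\in\Gamma$ with
$w\notin A$.
\end{itemize}

\begin{thm}\label{main}
Let $\Gamma\subseteq\T$ be a curve and put
$$\F_\Gamma(D):=\{f\in\M(D): jf(z)\notin\Gamma\text{ for all }z\in D\}.$$
Then $\F_\Gamma(D)$ is normal for every domain $D$ if and only if $\Gamma$
is not degenerate.
\end{thm}

The condition $f^\#\ge\varepsilon$ says that $jf$ omits the whole tube
$\|(w,v)\|<\varepsilon$. So every non-degenerate curve in this tube gives a
strengthening of the theorem of Grahl and Nevo. An example is
$4v^2=\varepsilon^2(1+w^4)$. Bounded curves are the main concern of this
paper. Among the unbounded ones are those of Montel's theorem and of Gu's
criterion $f\ne0$, $f'\ne1$ \cite{Gu}.

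The proof also gives a criterion in terms of ordinary exceptional values,
with no restriction on multiple zeros or poles.

\begin{thm}\label{two}
Let $a,b\in\C\setminus\{0\}$. The functions $f\in\M(D)$, $f\not\equiv0$,
with
$$f'(z)\ne a\quad\text{and}\quad (1/f)'(z)\ne b\qquad\text{for all }z\in D$$
form a normal family.
\end{thm}

Since $|f'|\ge f^\#$ and $|(1/f)'|\ge f^\#$, this too contains the theorem
of Grahl and Nevo. The functions $nz$ and $1/(nz)$ show that both
conditions are needed and that neither $a$ nor $b$ may vanish.

By Theorem \ref{main}, one holomorphic vector field never suffices. This
changes if the field may depend continuously on $z$. (For continuous
exceptional functions of $f$ itself, see \cite{BBHM}.)

\begin{cor}\label{one}
Let $c\ne0$ and $X_r(w):=c(1+rw^2)$. The functions $f\in\M(\D)$ such that,
for every $z\in\D$, the jet $jf(z)$ is not on the graph of $X_{|z|}$ form a
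normal family.
\end{cor}

\begin{proof}
Write $f=p/q$ with holomorphic $p,q$ without common zeros, and put
$\sigma_r:=p'q-pq'-c(q^2+rp^2)$. The continuous function
$z\mapsto\sigma_{|z|}(z)$ has no zeros in $\D$, so its winding number
along $|z|=r$ is $0$. By the argument principle, $\sigma_r\ne0$ for
$|z|<r$. If $0<r<r'<1$, then in $|z|<r$ the jet $jf$ therefore omits the
graphs of $X_r$ and $X_{r'}$. These fields have no common zero, so the
union of their graphs is not degenerate.
\end{proof}

On the other hand, Theorem \ref{main} does not carry over to arbitrary
equations with variable coefficients. For each fixed $z$ the curve
$$\Gamma_z:\quad v^2+(zv+w)(1+w^2)=0$$
is bounded and not degenerate. Yet the functions $f_n(z)=1/(nz)$ satisfy
$jf_n(z)\notin\Gamma_z$ for all $z$.

Our last result gives the optimal form of the right-hand side of
\eqref{cnp}.

\begin{thm}\label{weight}
Let $k\ge1$ and let $\varphi:[0,\infty)\to(0,\infty)$ be non-decreasing.
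The family of all $f\in\M(D)$ satisfying $|f^{(k)}|\ge\varphi(|f|)$ away
from their poles is normal for every domain $D$ if and only if
$\varphi(t)/t\to\infty$ as $t\to\infty$.
\end{thm}

\section{The Unbounded Case of Theorem \ref{main}}\label{unbounded}

Rigid motions of the sphere act isometrically on $\T$. They preserve
curves, degeneracy and normality, so we may always move a given point of
the sphere to $0$. We pass to subsequences without changing notation. For
Nevanlinna theory we refer to \cite{Ha}.

We begin with two lemmas on functions in the plane.

\begin{lem}\label{ram}
Let $\tau\in\M(\C)$ be non-constant.
\begin{itemize}
\item[(a)] If all poles of $\tau$, with at most one exception, are
multiple, then $\tau$ omits at most one finite value.
\item[(b)] If all zeros of $\tau$ are multiple and all poles, with at most
one exception, have multiplicity at least $4$, then $\tau$ omits no value
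in $\C\setminus\{0\}$.
\end{itemize}
\end{lem}

\begin{proof}
For transcendental $\tau$ both parts follow from the second main theorem,
since $1+1+\frac12>2$ and $1+\frac12+\frac34>2$. Let $\tau$ be rational of
degree $n$. A value omitted in $\C$ must be $\tau(\infty)$, which gives
(a). In (b), an omitted value together with $0$ and $\infty$ would have at
most $1+\frac n2+1+\frac{n-1}4$ distinct preimages. The Riemann--Hurwitz
formula requires at least $n+2$.
\end{proof}

\begin{lem}\label{picard}
Let $h\in\M(\C)$ be non-constant, let $\gamma\ne0$, and let $m,\ell$ be
coprime integers with $\ell\ge1$ and $m<\ell$. Put
$$\Psi:=(h')^\ell-\gamma h^m\quad(m\ge0),\qquad
\Psi:=h^{-m}(h')^\ell-\gamma\quad(m<0).$$
Suppose that $\Psi$ has no zeros or vanishes identically. Then $m\ge0$ and
$h$ has a zero. If $m>0$ and $\Psi$ has no zeros, then $(m,\ell)=(1,2)$ and
$\Psi$ is constant.
\end{lem}

\begin{proof}
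Suppose first that $\Psi\equiv0$. Then $h$ has no poles. If it had no
zeros, a branch of $h^{1-m/\ell}$ would be a zero-free entire function with
constant non-zero derivative. So $h$ has a zero, and this forces $m\ge0$.
From now on let $\Psi$ be zero-free. Multiplying $h$ by a constant, we
assume $\gamma=1$.

\case{Case 1:} $m<0$.
If $h$ is rational, then $h^{-m}(h')^\ell\not\equiv0$ has the value $0$ or
$\infty$ at $\infty$, so it takes the value $1$ in $\C$. If $h$ is
transcendental, it takes the value $1$ by \cite[Theorem 2]{BE} when
$\ell=1$, by \cite{Al} when $m=-1$ and $\ell\ge2$, and by Lemma
\ref{ram}(b) otherwise. So this case does not occur.

\case{Case 2:} $m=0$.
Then $\ell=1$. By Hayman's alternative \cite{Ha}, a function meromorphic in
$\C$ with $h\ne0$ and $h'\ne1$ is constant. So $h$ has a zero.

\case{Case 3:} $m>0$.
Then $h$ and $h'$ have no common zeros, the poles of $\Psi$ are those of
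$h$, and
\begin{equation}\label{dpsi}
\Psi'=h'\bigl(\ell(h')^{\ell-2}h''-mh^{m-1}\bigr).
\end{equation}
Let $\Psi$ be constant, so that $h$ is entire. If $\ell\ge3$, then
\eqref{dpsi} shows that $h'$ has no zeros. For $m=1$ this is impossible,
because $(h')^{\ell-1}$ is linear and non-constant. For $m\ge2$ it
contradicts Picard's theorem, because $h$ omits the $m$ roots of
$w^m=-\Psi$. Hence $(m,\ell)=(1,2)$, and $h''=\frac12$, so $h$ has a zero.

It remains to exclude that $L:=\Psi'/\Psi\not\equiv0$. The poles of $L$ are
simple and lie at the poles of $h$. By \eqref{dpsi}, $L$ vanishes at the
zeros of $h'$ to at least the same order.

Let $h$ be rational, with $n$ poles in $\C$, of which $\bar n$ are
distinct. Then $1/\Psi$ is a polynomial of degree $\ell(n+\bar n)>0$. Since
$L(\infty)=0$, the function $h'$ has at most $\bar n-1$ zeros in $\C$,
whence $h'(\infty)=0$. From $\Psi(\infty)=0$ we get $h(\infty)=0$, say of
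order $i\le n$. Then $\Psi$ vanishes at $\infty$ to the order
$mi<\ell(n+\bar n)$, a contradiction.

Let $h$ be transcendental and write $S$ for $S(r,h)$. We have
$$N(r,1/h')\le T(r,L)+O(1)\le\Nb(r,h)+S.$$
The function $\Phi:=(h')^\ell/h^m$ omits $1$. It is not constant, since
otherwise the first paragraph of the proof would give a common zero of $h$
and $h'$. Its poles have order $m$ at the zeros of $h$ and order at least
$\ell+1\ge3$ at the poles of $h$. The second main theorem yields
$$3\Nb(r,h)+m\Nb(r,1/h)\le T(r,\Phi)\le2\Nb(r,h)+\Nb(r,1/h)+S.$$
Hence $\Nb(r,h)$, $(m-1)\Nb(r,1/h)$, $N(r,1/h')$ and $T(r,L)$ are all $S$.

If $m\ge2$, then $\Phi$ and $h'/h$ have characteristic $S$, and so has
$h^{\ell-m}=\Phi\,(h/h')^\ell$, which is absurd. If $m=1$, put
$y:=\ell\,(h''/h')(h')^{\ell-1}$. Here $h''/h'\not\equiv0$ has
characteristic $S$, and $y-1=L\Psi/h'$ by \eqref{dpsi}. So the distinct
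zeros, poles and $1$-points of $y$ have counting functions $S$. We conclude
in turn that $y$, $h'$, $\Psi$ and $h=(h')^\ell-\Psi$ have characteristic
$S$, which is again absurd.
\end{proof}

Next we describe a curve near the fibre over $0$. Let
$P(w,v)=\sum_{j=0}^dA_j(w)v^{d-j}$ be a polynomial, normalized so that
$A_0(w)\sim w^\kappa$ as $w\to0$. The largest root of $P(w,\cdot)$ has
modulus comparable to $|w|^\nu$, where
$$\nu:=\min_{j\ge1}\tfrac1j\operatorname{ord}_0(A_j/A_0).$$
We put $\nu=\infty$ if $A_j\equiv0$ for all $j\ge1$. If $\nu=m/\ell$ is
finite and in lowest terms, then
\begin{equation}\label{lead}
\frac{A_j(w)}{A_0(w)}=b_jw^{j\nu}+o(|w|^{j\nu}),\qquad
1+\sum_{i\ge1}b_{i\ell}\,t^i=\prod_i(1-\gamma_it).
\end{equation}
Here $b_j=0$ unless $\ell$ divides $j$, the product is not empty, and all
$\gamma_i\ne0$. If $\nu<1$ and $\alpha:=1/(1-\nu)$, then
$\alpha\nu=\alpha-1$, and
\begin{equation}\label{scale}
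\rho^{-\alpha(\kappa+d\nu)}P(\rho^\alpha x,\rho^{\alpha-1}y)
\longrightarrow P^*(x,y):=x^\kappa y^d\prod_i(1-\gamma_ix^my^{-\ell})
\end{equation}
locally uniformly in $\C^2$ as $\rho\to0+$. The polynomial $P^*$ is the
product of a monomial and of the factors $y^\ell-\gamma_ix^m$ (if $m\ge0$)
or $x^{-m}y^\ell-\gamma_i$ (if $m<0$).

Given a curve $\Gamma$, let $V$ be the set of points whose fibres lie in
$\Gamma$, and let $P$ be the square-free polynomial defining the other
components. Let $\nu(a)$ be the exponent obtained after moving $a$ to $0$.
Then (II) means that $\nu\ge0$ everywhere, $V\subseteq A$, and $\nu\ge1$ on
$A$.

\begin{prop}\label{unb}
If $\Gamma$ is unbounded and not degenerate, then $\F_\Gamma(D)$ is normal.
\end{prop}

\begin{proof}
If $V$ has at least three points, Montel's theorem applies. Otherwise there
is a point $a$ with $\nu(a)<0$, or a point $a\in V$ with $\nu(a)<1$. We
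take $a=0$ and $\alpha=1/(1-\nu(0))$.

Assume that the family is not normal. The Zalcman--Pang lemma
\cite[Lemma 2]{PZ}, \cite[Lemma 7]{GN} gives $f_n\in\F_\Gamma(D)$,
$z_n\to z_0\in D$ and $\rho_n\to0+$ such that
$\rho_n^{-\alpha}f_n(z_n+\rho_n\zeta)$ tends to a non-constant
$h\in\M(\C)$. That lemma holds for every family if $0<\alpha<1$, and for
zero-free families if $\alpha>0$, so it covers both cases. By \eqref{scale}
and Hurwitz's theorem, $P^*(h,h')$ is zero-free or identically zero away
from the poles of $h$. So Lemma \ref{picard} applies with some
$\gamma=\gamma_i$. It shows that $\nu(0)\ge0$ and that $h$ has a zero. But
then $0\in V$, so the $f_n$ have no zeros, a contradiction.
\end{proof}

\section{The Bounded Case of Theorem \ref{main}}\label{bounded}

In the bounded case a rescaling of $f$ loses the curve: the limit is merely
locally univalent. We therefore rescale an auxiliary map into projective
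space, in the manner of Zalcman \cite{Za} and Brody \cite{Br}.

Let $\Gamma$ be bounded and not degenerate. Then we may take $A_0=1$, and
$\deg A_j\le2j$. Moreover $d\ge2$ and $\nu<1$ everywhere. With the
holomorphic vector field $X:=-A_1/d$ we have
$$Q(w,u):=P(w,X(w)+u)=u^d+B_2(w)u^{d-2}+\dots+B_d(w),\qquad\deg B_j\le2j.$$
As $P$ is square-free, not all $B_j$ vanish identically. We also regard $X$
and $B_j$ as binary forms of degrees $2$ and $2j$, with $X(w)=X(w,1)$, and
similarly for other forms. If $f=p/q$ with holomorphic $p,q$ without common
zeros, we put
$$\sigma:=p'q-pq'-X(p,q)=q^2\,(f'-X(f)).$$
Then $jf\in\Gamma$ exactly where $\sigma^d+\sum_jB_j(p,q)\sigma^{d-j}=0$.
Multiplying $(p,q)$ by a function $\lambda$ multiplies $\sigma$ by
$\lambda^2$. A rigid motion amounts to a substitution from $SU(2)$ in all
forms, and it leaves $\sigma$ and $|p|^2+|q|^2$ unchanged.

Let $K:=d!$ and $B:=(B_2^{K/2},\dots,B_d^{K/d})$, a vector of forms of
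degree $2K$. The function
$$\omega(p/q):=\frac{|B(p,q)|^{1/K}}{|p|^2+|q|^2}$$
is continuous on the sphere and has finitely many zeros. Define
$\mu(a)\ge0$ by $\omega(w)\asymp\chi(w,a)^{\mu(a)}$ as $w\to a$. Thus
$\mu(0)$ is the exponent of $Q$ in the sense of Section \ref{unbounded}.
Since the roots of $Q(w,\cdot)$ have sum $0$, we have $\mu(a)=0$ exactly
when $\Gamma$ has at least two points over $a$. From $\nu<1$ we get
\begin{equation}\label{nondeg}
X(a)=0\quad\Longrightarrow\quad\mu(a)<1.
\end{equation}

The first step is a version of the theorem of Grahl and Nevo in which the
lower bound may vanish. The normalization $\sigma=1$ in its proof adapts
an idea of Steinmetz \cite{St}.

\begin{lem}\label{lower}
The functions $f\in\M(D)$ with $|\sigma|>|B(p,q)|^{1/K}$ in $D$ form a
normal family.
\end{lem}

\begin{proof}
We may assume that $D$ is a disk. Let $(f_n)$ be a sequence in the family.
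Dividing by $\sqrt\sigma$, we find representations $W_n=(p_n,q_n)$ with
$\sigma=1$. Then $|W_n|^2\omega(f_n)<1$. If $(W_n)$ is locally bounded, a
subsequence converges. The limit also has $\sigma=1$, so its components
have no common zero, and $(f_n)$ converges.

Assume that $(W_n)$ is not locally bounded. By \eqref{nondeg} there is an
$\eta>0$ such that at every zero $a$ of $\omega$ we have $\eta<2/\mu(a)$,
and $\eta<2/\mu(a)-2$ if $X(a)=0$. Start at points of a compact set where
$|W_n|\to\infty$. If $|W_n|$ more than doubles at some point within
distance $|W_n(z)|^{-\eta}$ of the current point $z$, move there. The total
length of the steps is $o(1)$, so the process stops. We obtain points $z_n$
with
$$R_n:=|W_n(z_n)|\to\infty,\qquad
|W_n(z)|\le2R_n\quad\text{for }|z-z_n|\le R_n^{-\eta}.$$
By Schwarz's lemma, $|W_n|\ge R_n/2$ for $|z-z_n|\le R_n^{-\eta}/6$. Hence
$\omega(f_n)\le4R_n^{-2}$ on this disk. So there $f_n$ tends uniformly to
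a zero of $\omega$, which we take to be $0$. With $\mu=\mu(0)$ we get
$f_n=O(R_n^{-2/\mu})$ on the disk, and
$f_n'(z_n)=O(R_n^{\eta-2/\mu})$ by Cauchy's estimate. But
$$|f_n'(z_n)-X(f_n(z_n))|=|q_n(z_n)|^{-2}\sim R_n^{-2}.$$
The left-hand side tends to $|X(0)|$, and it is $o(R_n^{-2})$ if $X(0)=0$.
Either way we have a contradiction.
\end{proof}

For the sake of Theorem \ref{two} we allow the jets to meet $\Gamma$ in a
few points.

\begin{prop}\label{bdd}
Let $\Gamma$ be bounded and not degenerate. Let $Z\subseteq\T$ be a finite,
possibly empty, set of zero vectors, lying over points $a$ with $\mu(a)=0$.
Then $\F:=\{f\in\M(D): jf(D)\cap\Gamma\subseteq Z\}$ is normal.
\end{prop}

\begin{proof}
Call a point $a$ {\it special} if $X(a)=0$ and $\mu(a)=\frac12$. These
points correspond to the exceptional pair $(1,2)$ in Lemma \ref{picard}.
Choose a linear form vanishing at each special point. Let $\Lambda$ be the
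product of the $(K/2)$-th powers of these forms, and let $s=\deg\Lambda$.
Then
$$\widetilde B:=(p^sB/\Lambda,\ q^sB/\Lambda)$$
is a vector of forms of degree $2K$. It does not vanish at special points,
and $|\widetilde B|=O(|B|)$ near every other point.

For $f\in\F$ the functions $\sigma$ and $B(p,q)$ have no common zero, since
there $jf$ would lie in $\Gamma\setminus Z$. So for $0\le\rho\le1$ we have
a holomorphic map
$$G_{f,\rho}:=\bigl[\sigma^K:B(p,q):\rho^K\widetilde B(p,q)\bigr]:
D\to\mathbb P^{3d-3},$$
which does not depend on the choice of $(p,q)$. Derivatives of such maps
are measured in the Fubini--Study metric. Let $e_0:=[1:0:0]$. Where
$G_{f,\rho}$ is close to $e_0$, the inequality of Lemma \ref{lower} holds.
Where $G_{f,\rho}$ stays outside a fixed neighbourhood of $e_0$, we have
\begin{equation}\label{away}
|\sigma|=O\bigl(|B(p,q)|^{1/K}+\rho\,|\widetilde B(p,q)|^{1/K}\bigr),
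\qquad\text{hence}\quad f^\#=O(1).
\end{equation}

\case{Rescaling.}
Assume that $\F$ is not normal at $z_0$. For fixed $\rho$, the derivatives
of the maps $G_{f,\rho}$ cannot be uniformly bounded near $z_0$. Otherwise,
by equicontinuity, each $f$ would satisfy one of the two alternatives above
throughout a fixed disk about $z_0$. Then $\F$ would be normal there by
Lemma \ref{lower} and Marty's theorem.

Fix $M>0$. How large it has to be, in terms of $\Gamma$ alone, will be seen
in Case 3. Call $(z,\rho)$ {\it active} for $f$ if
$\rho\|G_{f,\rho}'(z)\|\ge M$. There are $f_n\in\F$ with active pairs
$(z_n^*,1/n)$, where $z_n^*\to z_0$. As long as possible, replace the
current pair $(z,\rho)$ by an active pair $(z',\rho/2)$ with
$|z'-z|\le\sqrt\rho$. The points stay within $4/\sqrt n$ of $z_n^*$. On
this disk $\|G_{f_n,\rho}'\|$ is bounded for fixed $n$, uniformly in
$\rho\in[0,1]$. So the process stops, say at $(z_n,\rho_n)$.

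The maps $G_{f,\rho}$ and $G_{f,\rho/2}$ differ by a fixed projective
automorphism. Hence $G_n(\zeta):=G_{f_n,\rho_n}(z_n+\rho_n\zeta)$ satisfies
$\|G_n'\|=O(M)$ for $|\zeta|\le\rho_n^{-1/2}$. So $(G_n)$ converges locally
uniformly in $\C$ to a map $G$ with bounded derivative and
\begin{equation}\label{big}
\|G'(0)\|\ge M.
\end{equation}
The set $E:=G^{-1}(e_0)$ is discrete, and $\Omega:=\C\setminus E$ is
connected. All statements about sequences in $\Omega$ are meant on compact
subsets and for large $n$.

Put $g_n(\zeta):=f_n(z_n+\rho_n\zeta)$. By \eqref{away},
$g_n^\#=O(\rho_n)$ in $\Omega$. So $(g_n)$ tends to a constant in $\Omega$,
which we move to $0$. With $u_n(\zeta):=(f_n'-X(f_n))(z_n+\rho_n\zeta)$ we
have
\begin{equation}\label{Gn}
g_n'=\rho_n(X(g_n)+u_n),\qquad
G_n=\bigl[u_n^K:B(g_n):\rho_n^K\widetilde B(g_n)\bigr].
\end{equation}
Let $\Delta$ be a small closed disk about a point of $E$. There $G_n$ is
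close to $e_0$, so $\sigma\ne0$. As $1/u_n=q^2/\sigma$ and
$g_n/u_n=pq/\sigma$, we see that
\begin{equation}\label{even}
\begin{gathered}
1/u_n\text{ and }g_n/u_n\text{ are holomorphic in }\Delta,\\
\text{and the winding number of }u_n\text{ along }\partial\Delta
\text{ is even.}
\end{gathered}
\end{equation}
Write $\mu:=\mu(0)=m/\ell$ in lowest terms, so that $\ell$ divides $K$, and
write $B(w)=w^{K\mu}(\beta+O(w))$ with a vector $\beta\ne0$.

\case{Case 1:} $\mu=0$.

By \eqref{away}, $(u_n)$ converges in $\Omega$ to some $u$, and
$G=[u^K:\beta:0]$. Hence $v:=u+X(0)$ is non-constant and meromorphic in
$\C$, with pole set $E$. It has finite order because $\|G'\|$ is bounded.
Its poles are multiple by \eqref{even}.

The polynomial $P(0,\cdot)$ has at least two distinct roots. Suppose that
$v(\zeta_0)$ is one of them. Hurwitz's theorem gives $\zeta_n\to\zeta_0$
such that $jf_n(z_n+\rho_n\zeta_n)$ lies in $\Gamma$, hence in $Z$. Since
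$Z$ is finite, $g_n(\zeta_n)=g_n'(\zeta_n)=0$ for large $n$. In particular
$v(\zeta_0)=0$. So $v$ omits every non-zero root $x$, and there is at least
one such root. By Lemma \ref{ram}(a), $0$ must be a root and must be
attained by $v$.

It follows that $(g_n/\rho_n)$ converges in $\Omega$ to a primitive $h$ of
$v$ which vanishes at every zero of $v$. This $h$ is meromorphic in $\C$
and of finite order. By \cite[Theorem 3]{BE}, if a function of finite order
has infinitely many multiple zeros, then its derivative takes every finite
non-zero value. So $v$ has only finitely many zeros. As it omits $x$ and
has multiple poles, it is rational by the second main theorem, and
$v(\infty)=x$. Thus $h$ is rational with $h(\zeta)\sim x\zeta$ at $\infty$.
If $h$ has $N$ poles in $\C$, then $N\ge1$ and $h$ has $N+1$ zeros. Hence
$h'$ has at most $N$ zeros and at least $N+1$ poles. This contradicts
$h'(\infty)=x\ne0$.

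\medskip
From now on let $\mu>0$, and let $\gamma_i$ be the numbers in \eqref{lead}
for the polynomial $Q$. No point of $Z$ lies over $0$, so
$Q(g_n,u_n)\ne0$ in $\Omega$. By \eqref{away}, in $\Omega$ we have
\begin{equation}\label{un}
u_n=O(|g_n|^{1/2}+\rho_n)\ \text{ if $0$ is special},\qquad
u_n=O(|g_n|^\mu)\ \text{ otherwise}.
\end{equation}
In the second situation $g_n\ne0$ in $\Omega$, because $Q(0,0)=0$.

Put $h_n:=\rho_n^{-\alpha}g_n$, where $\alpha:=1$ if $X(0)\ne0$ and
$\alpha:=1/(1-\mu)$ if $X(0)=0$. If $X(0)\ne0$, then $h_n'\to X(0)$. If
$X(0)=0$, then $\mu<1$ by \eqref{nondeg}, and \eqref{Gn} and \eqref{un}
give
$$h_n'=O(1+|h_n|^\mu+\rho_n|h_n|).$$
In both situations the functions $\log(1+|h_n|)$ are locally uniformly
Lipschitz in $\Omega$. So either $(h_n)$ converges to a holomorphic
function in $\Omega$, or $h_n\to\infty$ and $h_n'/h_n\to0$ there.

Suppose that $0$ is not special or that $h_n\to\infty$. Then in $\Omega$ we
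have $g_n\ne0$, $u_n=O(|g_n|^\mu)$ and
$\rho_n^K\widetilde B(g_n)=o(|g_n|^{K\mu})$. Hence
\begin{equation}\label{tau}
u_n^\ell/g_n^m\to\tau\quad\text{in }\Omega,\qquad
G=[\tau^{K/\ell}:\beta:0].
\end{equation}
So $\tau$ is non-constant and meromorphic in $\C$, with pole set $E$.

\case{Case 2:} $\mu>0$, and $X(0)\ne0$ or $h_n\to\infty$.

Here \eqref{tau} holds. As $g_n\ne0$ in $\Omega$, the multiplicities of the
zeros of $\tau$ are divisible by $\ell$. Either $g_n'/g_n\to0$, or $(h_n)$
tends to a non-constant linear function. So for all points of $E$, with at
most one exception, $g_n$ has winding number $0$ along $\partial\Delta$. By
\eqref{even}, these points are poles of $\tau$ of multiplicity divisible by
$2\ell$.

Where $\tau\ne0,\infty$, we obtain from \eqref{lead} that
$$0\ne Q(g_n,u_n)/u_n^d\longrightarrow\prod_i(1-\gamma_i/\tau).$$
By Hurwitz's theorem, $\tau$ omits all $\gamma_i$. For $\ell\ge2$ this
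contradicts Lemma \ref{ram}(b). For $\ell=1$ we have $\sum\gamma_i=0$,
because $Q$ has no term in $u^{d-1}$. So two of the $\gamma_i$ are
distinct, which contradicts Lemma \ref{ram}(a).

\case{Case 3:} $\mu>0$, $X(0)=0$, and $h_n\to h$ with $h$ holomorphic in
$\Omega$.

We have $U_n:=\rho_n^{1-\alpha}u_n=h_n'+O(\rho_n|h_n|)\to h'$. We claim
that $h$ is not constant and that
\begin{equation}\label{G3}
G=\bigl[(h')^K:h^{K\mu}\beta:\widetilde\beta\,\bigr],
\end{equation}
where $\widetilde\beta=\widetilde B(0)\ne0$ if $0$ is special and
$\widetilde\beta=0$ otherwise. If $0$ is special, then $\alpha=2$, and both
claims follow from \eqref{Gn} and \eqref{big}. If not, then $h_n\ne0$ and
$U_n^\ell/h_n^m\to\tau$. If $h$ were constant, the derivatives of local
branches of $h_n^{1-\mu}$ would tend to $0$, giving $\tau\equiv0$. So $h$
is not constant, $\tau=(h')^\ell/h^m$, and \eqref{G3} follows from
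\eqref{tau}.

Let $\zeta_0\in E$, and choose $\Delta$ so that $h'\ne0$ on
$\partial\Delta$. By \eqref{even} and the maximum principle, $(1/U_n)$ and
$(h_n/U_n)$ converge in $\Delta$. Thus $1/h'$ and $h/h'$ extend
holomorphically to $\zeta_0$. So $h\in\M(\C)$ and $h'(\zeta_0)\ne0$. Since
$G(\zeta_0)=e_0$, the point $\zeta_0$ is a zero or a pole of $h$. Hence
none of the functions $\Psi_i:=(h')^\ell-\gamma_ih^m$ has an isolated zero
in $E$.

By \eqref{scale} and Hurwitz's theorem, $Q^*(h,h')$ is zero-free or
identically zero in $\Omega$. So some $\Psi_i$ is zero-free or identically
zero in $\C$. If $0$ is not special, then $(m,\ell)\ne(1,2)$, and Lemma
\ref{picard} forces $\Psi_i\equiv0$. But then $\tau$ is constant, a
contradiction.

So $0$ is special. By Lemma \ref{picard}, $\Psi_i$ is constant, whence
$h''=\gamma_i/2$. Put $\lambda:=\max\{1,|h'|,|h|^{1/2}\}$. The vector in
\eqref{G3} has norm at least $c_1\lambda^K$, and its derivative has norm at
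most $c_2\lambda^{K-1}$. Here $c_1,c_2>0$ depend only on $K$, $\beta$,
$\widetilde\beta$ and $\gamma_i$. Therefore $\|G'(0)\|\le c_2/c_1$. There
are finitely many special points. Once a rigid motion to $0$ is fixed for
each of them, only finitely many constants $c_2/c_1$ occur. Taking $M$
larger than all of them contradicts \eqref{big}.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{two} and \ref{weight}}

\begin{proof}[Proof of Theorem \ref{main}]
Non-degenerate curves are covered by Proposition \ref{unb} and by
Proposition \ref{bdd} with $Z=\emptyset$.

In case (I), let $\Theta_z$, $z\in\C$, be the flow of the vector field $X$.
It consists of M\"obius transformations. For $f_n(z):=\Theta_z(nz)$, the
tangent vector $jf_n(z)-X(f_n(z))$ is the image of $(nz,n)$ under the
differential of $\Theta_z$. So it never vanishes, while
$f_n^\#(0)\to\infty$.

Condition (II) is invariant under M\"obius transformations, up to the value
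of $C$. If $A=\{\infty\}$, it gives $|v|\le C(1+|w|)$ for finite $w$. Then
the jets of $f_n(z)=nz$, $n>2C$, omit $\Gamma$ in $|z|<1/(2C)$. If
$A=\{0,\infty\}$, it gives $|v|\le C|w|$ for $w\ne0,\infty$. Then the jets
of $f_n(z)=e^{nz}$, $n>C$, omit $\Gamma$. Neither sequence is normal at
$0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $\Gamma$ be the union of the graphs of the vector fields $v=a$ and
$v=-bw^2$. They have no common zero, so $\Gamma$ is bounded and not
degenerate. It has two points over $0$ and two points over $\infty$. The
hypothesis says that $jf$ can meet $\Gamma$ only in the zero vectors over
$0$ and $\infty$. So Proposition \ref{bdd} applies.
\end{proof}

For Theorem \ref{weight} we use two known results. By
\cite[Theorem 1]{GN2}, every sequence with $|f_n^{(k)}|\ge c(1+|f_n|)$,
$c>0$, has a subsequence converging locally uniformly, in the spherical
metric, outside a set without accumulation points in $D$. By Bergweiler
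and Langley \cite{BL}, if $k\ge2$ and all $f_n$ and $f_n^{(k)}$ are
zero-free, then $(f_n'/f_n)$ is normal.

\begin{proof}[Proof of Theorem \ref{weight}]
Suppose that $\varphi(t_n)\le Ct_n$ for some $t_n\to\infty$. Choose $r>0$
with $r^k\le k!/C$. The functions $t_n(z/r)^k$ satisfy the inequality in
$|z|<r$ and are not normal at $0$.

Now let $\varphi(t)/t\to\infty$. Then $\varphi(t)\ge c(1+t)$ for some
$c>0$. So it suffices to consider a sequence $(f_n)$ in the family which
converges to some $F$ in a punctured neighbourhood of $z_0$, and to prove
its normality at $z_0$.

\case{Case 1:} $F\not\equiv\infty$.

We count poles as in \cite[Lemma 8]{GN}. The functions $1/f_n^{(k)}$ and
$f_n/f_n^{(k)}$ are holomorphic and bounded by $1/c$, so they converge near
$z_0$. Hence $F$ is meromorphic at $z_0$, and $1/f_n^{(k)}\to1/F^{(k)}$
there. If $F(z_0)\ne\infty$, then $f_n$ has no poles near $z_0$ for large
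$n$, and the maximum principle gives convergence. If $F$ has a pole of
order $m$, then $f_n^{(k)}$ has $m+k$ poles in a small disk about $z_0$. So
$f_n$ has at most $m$ poles there, and by the argument principle it has no
zeros. Now we apply the maximum principle to $1/f_n$.

\case{Case 2:} $F\equiv\infty$.

On a fixed annulus about $z_0$ we have $f_n\ne0$ for large $n$, and
$|f_n/f_n^{(k)}|\le|f_n|/\varphi(|f_n|)\to0$. Put
$y_{n,j}:=f_n^{(j)}/f_n^{(j+1)}$. We claim that $y_{n,0}\to0$ locally
uniformly on the annulus. This is clear for $k=1$. For $k\ge2$ the sequence
$(f_n'/f_n)$ is normal there. It has no limit other than $\infty$, because
$f_n^{(k)}/f_n$ is a fixed differential polynomial in $f_n'/f_n$ and tends
to $\infty$. This proves the claim.

From $y_{n,j+1}=y_{n,j}/(1-y_{n,j}')$ we get $y_{n,j}\to0$ for all $j<k$.
Let $\Delta$ be a closed disk about $z_0$ with boundary in the annulus. For
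large $n$ we have $|y_{n,j}'|<1$ on $\partial\Delta$ for all $j<k$. Suppose
that $f_n^{(j+1)}\ne0$ in $\Delta$. Then $y_{n,j}$ is holomorphic in
$\Delta$, so $|y_{n,j}'|<1$ there. At a zero of $f_n^{(j)}$ we would have
$y_{n,j}'=1$. Hence $f_n^{(j)}\ne0$ in $\Delta$. Starting from
$f_n^{(k)}\ne0$, we arrive at $f_n\ne0$ in $\Delta$. By the maximum
principle, $1/f_n\to0$ in $\Delta$.
\end{proof}

\end{document}
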